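\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemm}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Zq}{\mathbb{Z}[q^{\pm1}]}
\newcommand{\Hab}{\widehat{\mathbb{Z}[q]}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\binom{#1}{#2}_{q}}

\begin{document}

\title[A cyclotomic expansion of the HOMFLY-PT invariant]
{A cyclotomic expansion of the HOMFLY-PT invariant of
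integral homology $3$-spheres and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsuji defined an invariant $z(M)\in\Q[\rho][[h]]$ of an integral homology
$3$-sphere $M$ by means of completed HOMFLY-PT skein algebras.
We prove the conjecture that $z(M)$ specializes to the $sl_N$ Ohtsuki series
for every $N$. We then show that $z(M)$ is a series in the $q$-binomial
coefficients $\qb{N}{k}$ over the Habiro ring, whose $k$-th coefficient is
divisible by $(q;q)_{\lceil k/3\rceil}$. The rate $1/3$ is optimal.
This one series gives the $sl_N$ Witten--Reshetikhin--Turaev invariants of $M$
for all ranks and all roots of unity. As an application, the value of the
Habiro--L\^e invariant at a root of unity of order $r$ depends only on $N$
modulo $r$.
\end{abstract}

\maketitle

\section{Introduction}

Quantum invariants of an integral homology $3$-sphere $M$ can be built from a
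surgery presentation or from a Heegaard splitting.
Surgery gives the Witten--Reshetikhin--Turaev (WRT) invariants.
From them Ohtsuki \cite{Oh1}, for $sl_2$, and L\^e \cite{Le1}, for $sl_N$,
extracted power series in $q-1$.
Habiro \cite{Ha3} and Habiro--L\^e \cite{HL} lifted these series to elements
\[
J^N_M\in\Hab=\varprojlim_n\Z[q]/((q;q)_n),\qquad
(q;q)_n=(1-q)\cdots(1-q^n).
\]
The values of $J^N_M$ at roots of unity are the $sl_N$ WRT invariants, wherever
the latter are defined. Its Taylor expansion at $q=1$ is the $sl_N$ Ohtsuki
series. The construction treats each $N\geq2$ separately. We put $J^0_M=J^1_M=1$.

The construction from a Heegaard splitting is due to Tsuji \cite{Ts2}.
He embedded the Torelli group into a completed HOMFLY-PT skein algebra and
obtained an invariant $z(M)\in\Q[\rho][[h]]$ \cite[Theorem 1.3]{Ts2}.
It has a Kauffman bracket counterpart $z_{\mathcal S}(M)\in\Q[[A+1]]$ \cite{Ts1}.
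He conjectured that $z(M)$ recovers the $sl_N$ invariants for all $N$, and that
$z_{\mathcal S}(M)$ is the Ohtsuki series.
The precise substitution is proposed in \cite{KMT}.
To our knowledge both conjectures have remained open. The recent paper \cite{KT}
describes a comparison of skein algebras with the LMO functor as work in progress.

We prove three main theorems. To state them, we identify $\Q[\rho][[h]]$ with
$\Q[N][[\hbar]]$ through
\[
q=e^{\hbar},\qquad h=q^{1/2}-q^{-1/2},\qquad \rho h=N\hbar/2 .
\]
The substitution in \cite{KMT} has the opposite signs of $h$ and $\rho$. By
Lemma \ref{lemm_symmetry} it gives the same result.
The first theorem settles the conjectures.

\begin{thm}[Theorem \ref{thm_z}, Corollary \ref{cor_kauffman}]\label{intro1}
For every integer $N\geq2$, the specialization of $z(M)$ at $N$ is the $sl_N$
Ohtsuki series of $M$. The invariant $z_{\mathcal S}(M)$ is the $sl_2$ Ohtsuki
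series in the variable $q=A^4$.
\end{thm}

An element of $\Q[\rho][[h]]$ cannot in general be evaluated at a root of unity.
The second theorem shows that $z(M)$ lies in a much smaller ring, in which this
is possible for all ranks at once. Put
\[
\qb{N}{k}=\prod_{j=0}^{k-1}\frac{q^{N-j}-1}{q^{j+1}-1}\in\Q[N][[\hbar]],
\]
and regard $\Hab$ as a subring of $\Q[[\hbar]]$ by Taylor expansion at $q=1$.

\begin{thm}[Theorem \ref{thm_main}, Corollary \ref{cor_sharp}]\label{intro2}
There are unique elements $z_k(M)\in(q;q)_{\lceil k/3\rceil}\Hab$ such that
\[
z(M)=\sum_{k\geq0}z_k(M)\qb{N}{k}.
\]
For every integer $N\geq0$ the right hand side equals $J^N_M$ in $\Hab$.
For each $n$ there is an $M$ such that $z_{3n}(M)$ is not divisible by
$(q-1)^{n+1}$.
\end{thm}

In other words, $z$ takes values in the cyclotomic completion of the ring of
quantum integer-valued polynomials of Harman--Hopkins \cite{HH}.
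Any sequence in $\Hab$ has a formal expansion in the $\qb{N}{k}$. The content of
the theorem is the divisibility, which we derive from the following statement.

\begin{thm}[Theorem \ref{thm_degree}, Corollary \ref{cor_period}]\label{intro3}
Let $\xi$ be a root of unity of order $r$.
On each residue class of $N$ modulo $r$, the coefficient of $(q-\xi)^n$ in
$J^N_M$ is a polynomial in $N$ of degree at most $3n$.
In particular $J^{N+r}_M(\xi)=J^N_M(\xi)$.
Moreover $J^N_M(\xi)=J^{N'}_M(\xi^{-1})$ whenever $r$ divides $N+N'$.
\end{thm}

The bound $3n$ is attained at $\xi=1$. We do not determine whether it is
attained at the other roots of unity.

For $\xi=1$, the polynomial dependence on $N$ and the degree bound already
follow from the universality of the LMO invariant \cite{KLO}.
The last assertion of Theorem \ref{intro3} extends the level-rank duality of
Kohno--Takata \cite{KoT} to all ranks and roots of unity.
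An invariant in the variables $q$ and $q^N$ that interpolates the $J^N_M$ was
conjectured by Habiro; see \cite[Section 7]{Oh2}.
Theorem \ref{intro2} provides one, and Corollary \ref{cor_sharp} shows that the
denominators of the $q$-binomial coefficients cannot be dispensed with.
A two-variable deformation was proposed in \cite{GNSSS} for surgeries on the
Borromean rings. For invariants of knots, Fang--Zhou \cite{FZ} have studied an
integer-valued Newton completion that is uniform in the rank.

The proofs rest on an integrality theorem for boundary links at an arbitrary
root of unity (Theorem \ref{thm_key}) and on explicit polynomial approximations
of the twist that do not depend on $N$ (Definition \ref{df_omega}).
Several ideas come from earlier work.
Replacing a Kirby color by a twist element is due to Habiro \cite{Ha3}, and
Beliakova--Gorsky \cite{BG} carried this out for $gl_N$ with $N$ fixed.
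The description of boundary links by commutators is in \cite{Ha2}. The resulting
gain in integrality was conjectured by Habiro and proved by Suzuki \cite{Su} for
$sl_2$. Our lattice $H_{1/2}$ is modeled on the core subalgebra of \cite{HL},
although we construct it by interpolation.
Lemma \ref{lemm_pole} is a weak form of the pole structure in the
Labastida--Mari\~no--Ooguri--Vafa conjecture (see \cite{LPZ}), and we prove it
directly.

\tableofcontents

\section{Definition of colored invariants}

\subsection{Power sums in the skein algebra of the annulus}

Put $v=q^{1/2}$, $a=\exp(\rho h)$ and $\{k\}=v^k-v^{-k}$, so that $h=\{1\}$.
The HOMFLY-PT evaluation $\br{\ \cdot\ }$ of framed oriented links in $S^3$ is
normalized as in \cite{Ts2}. It satisfies $\br{L_+}-\br{L_-}=h\br{L_0}$, a
positive curl multiplies it by $a$, a distant trivial knot multiplies it by
$(a-a^{-1})/h$, and $\br{\emptyset}=1$.
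If $L$ has $\ell\geq1$ components, then
\begin{equation}\label{eq_homfly}
\br{L}\in(a-a^{-1})\,h^{-\ell}\,\Z[a^{\pm1},h^2].
\end{equation}
For elements $F_i$ of the skein algebra of the annulus, we write
$\br{L;F_1,\dots,F_\ell}$ for the evaluation of the satellite with pattern $F_i$
on the $i$-th component.

Let $l_k$ be the closure in the annulus of the positive braid
$\sigma_{k-1}\cdots\sigma_1$. The power sums $P_k$ are defined by
\begin{equation}\label{eq_P}
\log\Bigl(1+h\sum_{k\geq1}l_kX^k\Bigr)=\sum_{k\geq1}\frac{\{k\}}{k}P_kX^k .
\end{equation}
We use the following results of Aiston and Morton; see \cite[Theorem 4.2]{Mo1},
\cite{Mo2} and \cite{MM}.
\begin{enumerate}
\item[(P1)] The element $\{k\}h^{-1}P_k$ is a sum of $k$ knots in the thickened
annulus. On the trivial knot, $\br{P_k}=(a^k-a^{-k})/\{k\}$.
\item[(P2)] Let an arc join the two boundary circles of the annulus radially.
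Placing $P_k$ above the arc and placing it below give elements whose difference
is $\pm\{k\}$ times a single arc that winds $k$ times around the annulus.
\item[(P3)] For $a=v^N$, the pattern $P_{k_1}\cdots P_{k_j}$ has the same effect
as the virtual $U_q(gl_N)$-module with character $p_{k_1}\cdots p_{k_j}$, where
$p_k=x_1^k+\dots+x_N^k$.
\end{enumerate}
We shall work with the elements
\[
Y_k=\Bigl(\frac aq\Bigr)^k\,\frac{P_k-\br{P_k}}{\{k\}}\qquad(k\geq1).
\]

\subsection{Specialization to $gl_N$}

Fix $N\geq1$. Let $(\ ,\ )$ be the standard inner product on $\Z^N$, and put
$|\nu|=\sum_i\nu_i$, $\delta=(N-1,\dots,1,0)$ and
$q^\nu=(q^{\nu_1},\dots,q^{\nu_N})$.
A vector is \emph{dominant} if it is weakly decreasing.
Let $Q=\{\nu\in\Z^N:|\nu|=0\}$, and let $Q^+$ be the set of its dominant elements.
For a ring $B$, let $\Sym(B)$ be the ring of symmetric Laurent polynomials in
$x_1,\dots,x_N$ over $B$. Put $A_\beta=\det(x_i^{\beta_j})$ for $\beta\in\Z^N$.
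For dominant $\nu$, the simple $U_q(gl_N)$-module $V_\nu$ has character
$s_\nu=A_{\nu+\delta}/A_\delta$.

A \emph{boundary link} is an oriented link whose components bound disjoint
connected oriented surfaces. We always give it the zero framing, so that its
linking matrix vanishes. For such a link $L$ we define a multilinear function
$\br{L;f_1,\dots,f_\ell}_N$ of symmetric Laurent polynomials. On
$(s_{\nu^1},\dots,s_{\nu^\ell})$ it is $v^{(N-1)\sum_i|\nu^i|}$ times the
Reshetikhin--Turaev invariant of $L$ with colors $V_{\nu^1},\dots,V_{\nu^\ell}$.
By (P3), when $a=v^N$ the pattern $P_k$ corresponds to $v^{-(N-1)k}p_k$. Hence
$Y_k$ corresponds to
\[
Y_k=\frac{p_k(x)-p_k(q^\delta)}{q^k-1}.
\]

For $\lambda\in Q^+$ we use the notation
\[
f(\lambda)=f(q^{\lambda+\delta}),\qquad d_\lambda=s_\lambda(q^\delta),\qquad
\theta_\lambda=q^{(\lambda,\lambda+2\delta)/2}.
\]
Thus $d_\lambda$ is the quantum dimension of $V_\lambda$, and $\theta_\lambda$ is
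the effect of a positive curl. The Laurent polynomial
\[
y_\lambda(q)=\sum_{i=1}^N\frac{q^{\lambda_i+\delta_i}-q^{\delta_i}}{q-1}\in\Zq
\]
satisfies
\begin{equation}\label{eq_y}
Y_k(\lambda)=y_\lambda(q^k),\qquad y_\lambda(1)=0,\qquad
\theta_\lambda=q^{y_\lambda'(1)} .
\end{equation}

When a root of unity $\xi$ is fixed, $r$ denotes its order. We then put
\[
\OO=\C[[\hbar]],\qquad\K=\C((\hbar)),\qquad q=\xi e^{\hbar},
\]
and write $\ord$ for the order in $\hbar$.
Elements of $\Hab$ are sent to $\OO$ by Taylor expansion.
Let $\YY\subset\Sym(\K)$ be the algebra generated by $\Sym(\OO)$ and all the $Y_k$.

\section{Integrality for boundary links}

In this section we fix $N\geq1$, a root of unity $\xi$, and a boundary link $L$
with $\ell$ components. Our goal is the next theorem.

\begin{thm}\label{thm_key}
\begin{enumerate}
\item If $f_1,\dots,f_\ell\in\Sym(\Z)$, then $\br{L;f_1,\dots,f_\ell}_N\in\Zq$.
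\item If $f_1,\dots,f_\ell\in\YY$, then $\br{L;f_1,\dots,f_\ell}_N\in\OO$.
\item Suppose that $f_i,f_i'\in\YY$ satisfy
$d_\lambda(f_i(\lambda)-f_i'(\lambda))\in\hbar^n\OO$ for all $i$ and all
$\lambda\in Q^+$. Then
\[
\br{L;f_1,\dots,f_\ell}_N\equiv\br{L;f'_1,\dots,f'_\ell}_N\pmod{\hbar^n}.
\]
\end{enumerate}
\end{thm}

The factor $d_\lambda$ in (3) is what will make our estimates uniform in $N$.

\subsection{The quantum general linear group}

We use the quantum $GL_N$ of Dipper and Donkin, because its Frobenius morphism
involves no signs when $r$ is even. Let $V$ be the free $\Zq$-module with basis
$v_1,\dots,v_N$, equipped with the braiding
\begin{equation}\label{eq_braiding}
v_i\otimes v_j\longmapsto
\begin{cases}
q\,v_j\otimes v_i&(i\leq j),\\
v_j\otimes v_i+(q-1)\,v_i\otimes v_j&(i>j).
\end{cases}
\end{equation}
Let $H$ be the associated Faddeev--Reshetikhin--Takhtajan bialgebra, with
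generators $t_{ij}$ and with the quantum determinant inverted.
The following facts are standard; see \cite{DD,Do,Hay}, and \cite{AST} for (H2).
\begin{enumerate}
\item[(H1)] $H$ is a Hopf algebra, flat over $\Zq$, with bijective antipode $S$
and counit $\varepsilon$. It has a coquasitriangular form
$R\colon H\otimes H\to\Zq$ that induces \eqref{eq_braiding}.
The quantum exterior powers of $V$ are comodules, free over $\Zq$.
For $\gamma\in\Z^N$ there is a character of $H$, also written $q^\gamma$, that
sends $(t_{ij})$ to $\mathrm{diag}(q^{\gamma_1},\dots,q^{\gamma_N})$.
\item[(H2)] Over $\Q(v)$, the algebra $H$ is a twist of the standard quantum
coordinate algebra by a bicharacter of $\Z^N$.
One of the characters $g=q^{\pm\delta}$ is a pivotal element.
Multiply the braiding of comodules of degrees $d$ and $d'$ by $v^{-dd'}$, and
multiply $g$ by $v^{\mp(N-1)d}$ in degree $d$. The result is the usual ribbon
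category of $U_q(gl_N)$-modules, with the same formal characters.
\item[(H3)] Let $\bar H$ be the specialization of $H$ over $\C$ at $q=\xi$.
Simple $\bar H$-comodules are classified by their highest weights, so the formal
character of a comodule determines its composition factors.
The elements $t_{ij}^r$ are the coordinate functions of a central Hopf subalgebra
$Z\cong\C[GL_N]$ of $\bar H$.
\end{enumerate}

The ring $\Sym(\Z)$ is generated by the characters of the exterior powers and of
the inverse determinant. Taking traces of comodules therefore gives a ring
homomorphism $\chi\colon\Sym(\Z)\to H$, which we extend linearly.
Grade $H$ by $\Z^N$, giving $t_{ij}$ the weight of $v_i$.
For dominant $\nu$, let $\eta_\nu$ be the component of weight $\nu$ of
$\chi(s_\nu)$. It is the diagonal matrix coefficient of a highest weight vector
of $V_\nu$. Since $s_\nu s_{\nu'}$ is the sum of $s_{\nu+\nu'}$ and lower terms,
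we have $\eta_\nu\eta_{\nu'}=\eta_{\nu+\nu'}$.

Put $H_0=H\otimes_{\Zq}\OO$ and $Z^+=Z\cap\ker\varepsilon$.
Let $\ff\subset H_0$ be the preimage of the ideal $Z^+\bar H$ of
$\bar H=H_0/\hbar H_0$.

\begin{lemm}\label{lemm_frobenius}
\begin{enumerate}
\item We have $\Delta(\ff)\subset\ff\otimes H_0+H_0\otimes\ff$ and
$S^{\pm1}(\ff)\subset\ff$. The sets $q^\gamma(\ff)$, $R(\ff,H_0)$ and
$R(H_0,\ff)$ lie in $\hbar\OO$.
\item We have $\chi(f(x_1^r,\dots,x_N^r))-f(1,\dots,1)\in\ff$ for $f\in\Sym(\Z)$,
and $\eta_{r\nu}-1\in\ff$ for dominant $\nu$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The first two claims hold because $Z$ is a central Hopf subalgebra.
At $q=\xi$ the character $q^\gamma$ restricts to $\varepsilon$ on $Z$.
Now fix $i$ and $j$, and consider the matrix $(R(t_{ij},t_{kl}))_{k,l}$.
By \eqref{eq_braiding} it is diagonal with entries $1$ or $q$ if $i=j$.
If $i\neq j$, it is zero or $q-1$ times an off-diagonal matrix unit.
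At $q=\xi$ its $r$-th power is thus the identity in the first case and zero in
the second. Hence $R(z,t_{kl})=\varepsilon(z)\varepsilon(t_{kl})$ for $z\in Z$.
Since $Z$ is a subcoalgebra and $R$ is bimultiplicative, we get
$R(z,y)=\varepsilon(z)\varepsilon(y)$ for all $y\in\bar H$.
It follows that $R(zx,y)=\varepsilon(z)R(x,y)$, which vanishes for $z\in Z^+$.
The second argument of $R$ is treated in the same way.

(2) View $f$ as a virtual representation of $GL_N$, and hence as a virtual
$\bar H$-comodule through $Z\subset\bar H$. This comodule has character
$f(x^r)$. By (H3) its trace is the reduction of $\chi(f(x^r))$.
This reduction therefore lies in $Z$, and its counit is $f(1,\dots,1)$.
For $f=s_\nu$, the polynomial $f(x^r)$ is the sum of $s_{r\nu}$ and lower terms,
so the component of weight $r\nu$ of $\chi(f(x^r))$ is $\eta_{r\nu}$.
As $Z$ is graded, $\eta_{r\nu}$ reduces to an element of $Z$, and its counit is $1$.
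\end{proof}

\subsection{State sums}

A \emph{winding map} is a composite of automorphisms of $H$ of the forms
$(q^\gamma\otimes\id)\Delta$ and $(\id\otimes q^\gamma)\Delta$.
At $q=\xi$ a winding map fixes $Z$ pointwise.
A \emph{commutator map} is a map $H\to H\otimes H$ of the form
\begin{equation}\label{eq_comm}
x\longmapsto\sum\bigl(\alpha_1(x_{(1)})*\alpha_3(x_{(3)})\bigr)\otimes
\bigl(\alpha_2(x_{(2)})*\alpha_4(x_{(4)})\bigr).
\end{equation}
Here each $*$ is the product of $H$ or its opposite. In each of the pairs
$\{\alpha_1,\alpha_3\}$ and $\{\alpha_2,\alpha_4\}$, one map is a winding map and
the other is a winding map followed by $S$.
We call a functional on a tensor power of $H$ \emph{elementary} if it is a
composite of tensor products of $\id$, $\Delta$, $S^{\pm1}$, $R$, the characters
$q^\gamma$ (including $\varepsilon=q^0$) and permutations of factors.

\begin{lemm}\label{lemm_state}
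There is a linear map $\JJ\colon H^{\otimes\ell}\to\Zq$ with the following
properties.
\begin{enumerate}
\item $\JJ(\chi(f_1)\otimes\dots\otimes\chi(f_\ell))=\br{L;f_1,\dots,f_\ell}_N$.
\item There is $\gamma\in\Z^N$ such that, for all dominant $\nu$,
\[
\JJ(\eta_\nu\otimes\chi(f_2)\otimes\dots\otimes\chi(f_\ell))
=q^{(\gamma,\nu)}\,\frac{\br{L;s_\nu,f_2,\dots,f_\ell}_N}{s_\nu(q^\delta)} .
\]
\item $\JJ$ is obtained by applying an iterated coproduct to each factor, then a
commutator map to each resulting factor, and finally an elementary functional.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that each Seifert surface has positive genus.
Draw the surfaces as a horizontal row of disks with bands attached to their
upper edges. Arrange the four feet of each handle consecutively, alternating
between its two bands. Draw all twists of the bands as curls.
The cores of the bands form a tangle diagram $D$, and $L$ is obtained by doubling
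$D$ and joining the ends by arcs without crossings.

We compute Reshetikhin--Turaev state sums in weight bases, with the form $R$ and
the pivotal element $g$. For any coloring of $D$, a matrix entry of its operator
is obtained by applying a functional $\JJ_D$, independent of the colors, to the
matrix coefficients given by the indices at the ends of the arcs.
This functional is the universal invariant of $D$; see \cite{Ha2}.
It distributes the factors of an iterated coproduct along each arc and applies
antipodes according to the orientations. It then evaluates $R$ or
$R^{-1}=R\circ(S\otimes\id)$ at the crossings and $g^{\pm1}$ at the extrema.
So $\JJ_D$ is elementary.

Color $L_i$ by a comodule $W_i$, and choose a base point on the lower edge of its
disk. Define the value of $\JJ$ on a tensor product of matrix coefficients as the
state sum in which the two indices at each base point are prescribed by the
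corresponding coefficient. The two edges of a band together form one strand
colored by $W_i\otimes W_i^*$ or $W_i^*\otimes W_i$. A matrix coefficient of this
comodule is the product of a coefficient of $W_i$ and the antipode of another.
Summing over the indices met along $L_i$ produces an iterated coproduct.
The component $L_i$ runs through the handles in turn. In each handle it passes
along the two bands alternately, once in each direction along each band.
The arcs without crossings, and the identifications of double duals, contribute
only diagonal factors $g^{\pm1}$, that is, winding maps.
This gives the form \eqref{eq_comm} for each handle and proves (3).

On traces, $\JJ$ is the state sum of the closed link. Suppose that $W_i$ has
degree $d_i$, and compare with the ribbon structure in (H2).
The rescaling of the braiding has no effect, because the linking matrix is zero.
The rescaling of $g$ contributes $\prod_iv^{\pm(N-1)d_i\rho_i}$, where $\rho_i$
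is the rotation number of the diagram of $L_i$. This number is odd, because the
writhe is zero. So the two sides of (1) differ by a factor $\prod_iq^{n_id_i}$,
with integers $n_i$ independent of the colors. We absorb this factor into the
winding maps, and then (1) holds.

Finally, color $L_1$ by $V_\nu$ and cut it open at its base point.
By Schur's lemma the resulting operator is a scalar multiple of the operator of a
trivial arc. So on the matrix coefficients of $V_\nu$, the functional
$\JJ(\,\cdot\otimes\chi(f_2)\otimes\dots\otimes\chi(f_\ell))$ is a scalar
multiple of $q^{\pm\delta}$, with a sign independent of $\nu$.
Evaluating it on $\chi(s_\nu)$ and on $\eta_\nu$, and using
$s_\nu(q^{-\delta})=q^{-(N-1)|\nu|}s_\nu(q^\delta)$, we obtain (2).
\end{proof}

\subsection{Three lattices}

Let $H_1\subset H_0\otimes\K$ be the algebra generated by $H_0$ and
$\hbar^{-1}\ff$. By Lemma \ref{lemm_frobenius}(1), we have
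$\Delta(H_1)\subset H_1\otimes H_1$, the maps $S^{\pm1}$ and the winding maps
preserve $H_1$, and $q^\gamma(H_1)\subset\OO$.
The elements $x$ with $R(x,H_0)\subset\OO$ form a subalgebra, and likewise for
the other argument. Hence
\begin{equation}\label{eq_R}
R(H_1,H_0)\subset\OO,\qquad R(H_0,H_1)\subset\OO .
\end{equation}

\begin{lemm}\label{lemm_comm}
A commutator map sends $H_1$ into $(H_0\otimes H_1)\cap(H_1\otimes H_0)$.
\end{lemm}

\begin{proof}
For $w\in H_0$, define $B_w(x)$ as
$\sum\alpha_1(x_{(1)})\,w\,\alpha_3(x_{(3)})\otimes x_{(2)}$ or as
$\sum\alpha_3(x_{(3)})\,w\,\alpha_1(x_{(1)})\otimes x_{(2)}$, according to the
first $*$ in \eqref{eq_comm}.
One of $\alpha_1,\alpha_3$ is multiplicative and the other is antimultiplicative.
If the multiplicative one stands on the left, then
\[
B_w(xy)=\sum B_{w'}(x)(1\otimes y'),\quad\text{where }B_w(y)=\sum w'\otimes y'.
\]
If it stands on the right, then $B_w(xy)=\sum(1\otimes x')B_{w'}(y)$, where
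$B_w(x)=\sum w'\otimes x'$.
In either case, the elements $x$ such that $B_w(x)\in H_0\otimes H_1$ for all
$w\in H_0$ form an algebra. This algebra contains $H_0$.

Let $z\in Z^+$ and $x\in\bar H$. Since $Z$ is central and is fixed by winding
maps, $B_w(zx)$ is the product of $B_w(x)$ with
$\sum z_{(1)}S(z_{(3)})\otimes z_{(2)}$ or with
$\sum S(z_{(1)})z_{(3)}\otimes z_{(2)}$.
Both elements are killed by $\id\otimes\varepsilon$, so they lie in
$Z\otimes Z^+$. Thus $B_w(\ff)\subset H_0\otimes\ff$, and the algebra above
contains $\hbar^{-1}\ff$. We conclude that $B_1(H_1)\subset H_0\otimes H_1$.

The map \eqref{eq_comm} is $(B_1\otimes\id)\Delta$, followed by $\alpha_2$ and
$\alpha_4$ on the last two factors and by their product.
So it sends $H_1$ into $H_0\otimes H_1$. The same argument, applied to
$x_{(2)},x_{(3)},x_{(4)}$, gives the other inclusion.
\end{proof}

We now interpolate between $H_0$ and $H_1$. Put $\tilde\OO=\C[[\hbar^{1/2}]]$.
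Let $H_{1/2}$ be the $\tilde\OO$-span of the elements $\hbar^{-n/2}x$, where
$n\geq0$ and $x\in H_0\cap\hbar^nH_1$.

\begin{lemm}\label{lemm_half}
We have $(H_0\otimes H_1)\cap(H_1\otimes H_0)\subset H_{1/2}\otimes H_{1/2}$.
Every elementary functional maps a tensor power of $H_{1/2}$ into $\tilde\OO$.
\end{lemm}

\begin{proof}
Any finitely many elements of $H_0$ and of $H_1$ lie in finitely generated
submodules $H_0'\subset H_0$ and $H_1'\subset H_1$ such that $H_0'\subset H_1'$
and both span the same $\K$-space. By the theory of elementary divisors, there
are a basis $(b_i)$ of $H_0'$ and integers $n_i\geq0$ such that
$(\hbar^{-n_i}b_i)$ is a basis of $H_1'$. Then $\hbar^{-n_i/2}b_i\in H_{1/2}$.

Write an element of $(H_0\otimes H_1)\cap(H_1\otimes H_0)$ as
$\sum c_{ij}b_i\otimes b_j$ in such a basis. Then
$\ord c_{ij}\geq\max(-n_i,-n_j)\geq-(n_i+n_j)/2$, which proves the first claim.

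Next let $x\in H_0\cap\hbar^nH_1$, and write
$\Delta x=\sum c_{ij}b_i\otimes b_j$. Then
$\ord c_{ij}\geq\max(0,n-n_i-n_j)\geq(n-n_i-n_j)/2$.
Hence $\Delta(H_{1/2})\subset H_{1/2}\otimes H_{1/2}$.
If also $y\in H_0\cap\hbar^{n'}H_1$, then \eqref{eq_R} gives
$\ord R(x,y)\geq\max(n,n')\geq(n+n')/2$.
Hence $R(H_{1/2},H_{1/2})\subset\tilde\OO$.
Finally, $S^{\pm1}$ preserves $H_{1/2}$, and the characters $q^\gamma$ are
integral on $H_{1/2}\subset\tilde\OO H_1$.
\end{proof}

Lemmas \ref{lemm_state}(3), \ref{lemm_comm} and \ref{lemm_half}, together with
$\K\cap\tilde\OO=\OO$, give the following.

\begin{prop}\label{prop_integral}
We have $\JJ(H_1^{\otimes\ell})\subset\OO$.
\end{prop}

\subsection{Proof of Theorem \ref{thm_key}}

Part (1) follows from Lemma \ref{lemm_state}(1).
For (2) it suffices to check that $\chi(Y_k)\in H_1$.
If $r\nmid k$, then $q^k-1$ is a unit of $\OO$.
If $r\mid k$, then $\ord(q^k-1)=1$, and $\chi(p_k)-p_k(q^\delta)\in\ff$ by
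Lemma \ref{lemm_frobenius}(2). So $\chi(\YY)\subset H_1$, and (2) holds.

To prove (3), we change one color at a time. Fix $f_2,\dots,f_\ell\in\YY$ and put
$\mu(f)=\br{L;f,f_2,\dots,f_\ell}_N$. It is enough to show the following: if
$f\in\Sym(\K)$ and $d_\lambda f(\lambda)\in\OO$ for all $\lambda\in Q^+$, then
$\mu(f)\in\OO$.

A \emph{quasi-polynomial} is a function $\Z^N\to\C$ that is polynomial on each
coset of $r\Z^N$. It is determined by its values on the strictly decreasing
vectors.

\emph{Step 1.} For dominant $\nu$ put
$\phi(\nu+\delta)=\mu(s_\nu)/s_\nu(q^\delta)$ and
$\eta'_\nu=q^{-(\gamma,\nu)}\eta_\nu$, with $\gamma$ as in
Lemma \ref{lemm_state}(2). The elements $\eta'_\nu$ are multiplicative in $\nu$,
and $\eta'_{r\nu}-1\in\ff$. So for dominant $\nu,\nu^1,\dots,\nu^n$ we have
\[
\eta'_\nu\,(\eta'_{r\nu^1}-1)\cdots(\eta'_{r\nu^n}-1)\in\hbar^nH_1 .
\]
By Proposition \ref{prop_integral}, the function $\phi$ takes values in $\OO$,
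and its $n$-fold differences with steps $r\nu^1,\dots,r\nu^n$ lie in
$\hbar^n\OO$. Hence the coefficient of $\hbar^n$ in $\phi$ is killed by all such
$(n+1)$-fold differences. It is therefore the restriction of a quasi-polynomial
of degree at most $n$. We use these quasi-polynomials to extend $\phi$ to $\Z^N$.

As the linking matrix is zero, tensoring $V_\nu$ with the determinant does not
change $\phi$. So $\phi(\beta)$ depends only on the differences
$\beta_i'=\beta_i-\beta_N$. When their residues modulo $r$ are fixed, $\phi$ is a
power series in $\hbar$ and the quantities
$\hbar\beta_i'=\log(\xi^{-\beta_i'}q^{\beta_i'})$.
Modulo $\hbar^n$, these quantities are polynomials in $q^{\beta'_i}$. By Hermite
interpolation at the $r$-th roots of unity, so are the indicator functions of the
residue classes. Thus for each $n$ there are finitely many $j_\sigma\in\OO$ with
\begin{equation}\label{eq_phi}
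\phi(\beta)\equiv\sum_{\sigma\in Q}j_\sigma\,q^{(\sigma,\beta)}\pmod{\hbar^n}
\qquad\text{for all }\beta\in\Z^N .
\end{equation}

\emph{Step 2.} We claim that for all $\beta\in\Z^N$,
\begin{equation}\label{eq_allbeta}
A_\delta(q^\delta)\,\mu(A_\beta/A_\delta)=\phi(\beta)A_\beta(q^\delta).
\end{equation}
This holds for strictly decreasing $\beta$, and each coefficient of the right
hand side is a quasi-polynomial. It remains to see that each coefficient of
$\mu(A_\beta/A_\delta)$ is one too.
Let $\mathfrak a\subset\Sym(\Z)$ be the ideal generated by the elements
$e_j(x^r)-\binom Nj$, where $e_j$ is the $j$-th elementary symmetric polynomial.
Lemma \ref{lemm_frobenius}(2) and Proposition \ref{prop_integral} give
$\mu(\mathfrak a^n)\subset\hbar^n\OO$.
Since $\prod_j(X-x_j^r)\equiv(X-1)^N$ modulo $\mathfrak a$, the element
$(x_i^r-1)^N$ lies in $\mathfrak a\,\Z[x^{\pm1}]$.
The map $x^\beta\mapsto A_\beta/A_\delta$ is linear over $\Sym(\Z)$.
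So the $Nn$-th difference of $\mu(A_\beta/A_\delta)$ with step $r$ in any one
coordinate lies in $\hbar^n\OO$. The claim follows.

\emph{Step 3.} Write $fA_\delta=\sum_\beta c_\beta x^\beta$, so that
$f=\frac1{N!}\sum_\beta c_\beta A_\beta/A_\delta$.
Apply \eqref{eq_allbeta} to this finite sum. Then substitute \eqref{eq_phi},
with $n$ so large that the error lies in $\OO$.
Since $A_\beta(q^\delta)=\sum_{w\in S_N}\sgn(w)q^{(w\delta,\beta)}$, we obtain
\[
\mu(f)\equiv\frac1{N!}\sum_{\sigma\in Q}\sum_{w\in S_N}\sgn(w)\,j_\sigma\,
\frac{(fA_\delta)(q^{\sigma+w\delta})}{A_\delta(q^\delta)}\pmod{\OO}.
\]
If $\sigma+w\delta$ has two equal entries, the last fraction is zero.
Otherwise $\sigma+w\delta$ is a permutation of $\lambda+\delta$ for some
$\lambda\in Q^+$. As $A_\delta(q^{\lambda+\delta})=d_\lambda A_\delta(q^\delta)$,
the fraction is then $\pm d_\lambda f(\lambda)\in\OO$.
Hence $\mu(f)\in\OO$. \qed

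\section{Approximation of the twist}

By \eqref{eq_y}, if $y_\lambda$ is viewed as a virtual sum of monomials $q^i$,
then $Y_k(\lambda)$ is its $k$-th power sum and $\theta_\lambda$ is its
determinant. This suggests approximating $\theta$ by a top exterior power.

\begin{df}\label{df_omega}
For $m\geq1$, let $\omega_m^{\pm}$ be the coefficient of $X^m$ in
\[
q^{-\binom m2}\prod_{i=0}^{m-1}(1+q^iX)\cdot
\exp\Bigl(\pm\sum_{k\geq1}\frac{(-1)^{k-1}}{k}Y_kX^k\Bigr).
\]
\end{df}

This is a polynomial in the $Y_k$ over $\Q[q^{\pm1}]$ with constant term $1$.
It does not depend on $N$ or $\xi$.

\begin{prop}\label{prop_omega}
Let $\xi$ have order $r$, and let $m\geq r^2n$. Then
$d_\lambda(\omega_m^\pm(\lambda)-\theta_\lambda^{\pm1})\in\hbar^n\OO$ for all
$N\geq1$ and all $\lambda\in Q^+$.
\end{prop}

\begin{proof}
Write $1+q+\dots+q^{m-1}\pm y_\lambda(q)=\sum_ib_iq^i$. By \eqref{eq_y} we have
$\sum b_i=m$ and $q^{\sum ib_i}=q^{\binom m2}\theta_\lambda^{\pm1}$, and
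$q^{\binom m2}\omega^\pm_m(\lambda)$ is the coefficient of $X^m$ in
$\prod_i(1+q^iX)^{b_i}$. In particular $\omega_m^\pm(\lambda)\in\OO$, so we may
assume that $\ord d_\lambda<n$.

For $j\in\Z/r$, let $\lfloor N/r\rfloor+\iota_j$ be the number of entries of
$\delta$ congruent to $j$, where $\iota_j\in\{0,1\}$.
Let $\lfloor N/r\rfloor+\iota_j+e_j$ be the corresponding number for
$\lambda+\delta$. Then $\sum e_j=0$. The formula
$d_\lambda=\prod_{i<i'}(q^{\lambda_i+\delta_i}-q^{\lambda_{i'}+\delta_{i'}})
/(q^{\delta_i}-q^{\delta_{i'}})$ gives
\[
\ord d_\lambda=\sum_j\left[\binom{\lfloor N/r\rfloor+\iota_j+e_j}{2}
-\binom{\lfloor N/r\rfloor+\iota_j}{2}\right]=\sum_j\binom{e_j+\iota_j}{2}.
\]
Each term of the last sum is at least $\max(0,|e_j|-1)$. So $|e_j|\leq n$.

Let $n_j$ be the sum of the coefficients of $y_\lambda$ whose exponents are
congruent to $j$. The definition of $y_\lambda$ gives $n_{j-1}-n_j=e_j$, and
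$\sum n_j=0$. Hence $|n_j|\leq(r-1)n$, and
\[
B_j:=\sum_{i\equiv j}b_i\geq\lfloor m/r\rfloor-(r-1)n\geq n .
\]

Put $U_j=\xi^jX/(1+\xi^jX)$, which depends only on $j$ modulo $r$. Then
\[
\prod_i(1+q^iX)^{b_i}=\prod_{j\in\Z/r}(1+\xi^jX)^{B_j}\cdot
\prod_i\bigl(1+(e^{i\hbar}-1)U_i\bigr)^{b_i}.
\]
Modulo $\hbar^n$, the last product is a polynomial of degree less than $n$ in the
$U_j$. Since $B_j\geq n$, any monomial of this polynomial, multiplied by
$\prod_j(1+\xi^jX)^{B_j}$, is a polynomial in $X$ with leading term
$\xi^{\sum ib_i}X^m$. So modulo $\hbar^n$ the coefficient of $X^m$ is
$\xi^{\sum ib_i}$ times the value of the last product at $U_j=1$.
This equals $\xi^{\sum ib_i}e^{\hbar\sum ib_i}=q^{\binom m2}\theta_\lambda^{\pm1}$.
\end{proof}

Let $L$ be a boundary link and $\epsilon_1,\dots,\epsilon_\ell\in\{\pm1\}$. Put
\[
I_m=\br{L;\omega_m^{-\epsilon_1},\dots,\omega_m^{-\epsilon_\ell}}
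\in\Q(v)[a^{\pm1}],
\]
and let $I_m^N$ be its value at $a=v^N$.

\begin{thm}\label{thm_limit}
For $N\geq1$, the elements $I_m^N$ lie in $\Zq$ and converge in $\Hab$ to an
element $I^N$. At every root of unity $\xi$ the following hold.
\begin{enumerate}
\item $I^N\equiv I^N_m\pmod{\hbar^n}$ for $m\geq r^2n$.
\item If $f_i\in\YY$ and
$d_\lambda(f_i(\lambda)-\theta_\lambda^{-\epsilon_i})\in\hbar^n\OO$ for all $i$
and all $\lambda\in Q^+$, then
$I^N\equiv\br{L;f_1,\dots,f_\ell}_N\pmod{\hbar^n}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\mathbf e(X)=\sum_nX^n/(q;q)_n$. Euler's identity says that
$\log\mathbf e(X)=\sum_kX^k/(k(1-q^k))$.
So the exponential in Definition \ref{df_omega} equals
$\prod_{i}(\mathbf e(-x_iX)/\mathbf e(-q^{\delta_i}X))^{\pm1}$.
By Theorem \ref{thm_key}(1), $I_m^N$ is therefore an element of $\Zq$ divided by
a product of cyclotomic polynomials. By Theorem \ref{thm_key}(2) it has no pole
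at any root of unity. Cyclotomic polynomials are monic, so $I_m^N\in\Zq$.

Proposition \ref{prop_omega} and Theorem \ref{thm_key}(3) give
$I_m^N\equiv I_{m'}^N\pmod{\hbar^n}$ for $m,m'\geq r^2n$.
The polynomial $(q;q)_n$ vanishes to order $\lfloor n/r\rfloor$ at $\xi$.
So it divides $I_m^N-I_{m'}^N$ when $m,m'\geq n^2$.
This proves the convergence and (1). Another application of
Proposition \ref{prop_omega} and Theorem \ref{thm_key}(3) gives (2).
\end{proof}

In particular $I^1=1$, because $Q^+=\{0\}$ for $N=1$ and we may take $f_i=1$.

\section{Comparison of invariants}

Let $\Sigma$ be a Heegaard surface of $S^3$ with a disk removed, and let
$M(\psi)$ be the manifold obtained by regluing along a mapping class $\psi$.
We use the convention that a right handed Dehn twist $t_c$ corresponds to
$(-1)$-surgery along $c$.
By Morita \cite{Mor}, every integral homology $3$-sphere is of the form
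$M=M(\psi)$ with
\[
\psi=t_{c_1}^{-\epsilon_1}\cdots t_{c_\ell}^{-\epsilon_\ell},
\]
where the $c_i$ are separating curves on such a surface and $\epsilon_i=\pm1$.
Stack the curves at different heights in a collar of $\Sigma$.
They form a boundary link $L$, and $M$ is the result of surgery on $L$ with
framings $\epsilon_i$. From now on $I_m$ and $I^N$ refer to this presentation.

\subsection{The Habiro--L\^e invariant}

\begin{thm}\label{thm_HL}
We have $I^N=J^N_M$ for all $N\geq1$.
\end{thm}

\begin{proof}
We may assume $N\geq2$. Let $\xi$ have large prime order $r$, and put
$Q_r^+=\{\nu\in Q^+:\nu_1-\nu_N\leq r-N\}$. The normalized Kirby colors are
\[
\Omega_\epsilon=
\frac{\sum_{\nu\in Q_r^+}d_\nu\theta_\nu^\epsilon\,s_\nu}
{\sum_{\nu\in Q_r^+}d_\nu^2\theta_\nu^\epsilon}\in\Sym(\C)\qquad(\epsilon=\pm1),
\]
with coefficients evaluated at $q=\xi$. By definition \cite{Le1,Le2}, the
$PSU(N)$ WRT invariant of $M$ is the value of
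$\br{L;\Omega_{\epsilon_1},\dots,\Omega_{\epsilon_\ell}}_N$ at $\xi$.

These colors satisfy the standard blow-down identity
\[
d_\lambda\,\Omega_\epsilon(\lambda)=d_\lambda\,\theta_\lambda^{-\epsilon}
\qquad(q=\xi,\ \lambda\in Q^+).
\]
Indeed, up to a factor independent of $\lambda$, the left hand side is
\[
\sum_{\nu\in Q/rQ}\xi^{\epsilon(\nu,\nu+2\delta)/2}
A_\delta(\xi^{\nu+\delta})A_{\lambda+\delta}(\xi^{\nu+\delta}).
\]
Expanding both determinants and completing the square turns this into a constant
multiple of $d_\lambda\theta_\lambda^{-\epsilon}$. The case $\lambda=0$ fixes the
constant.

Theorem \ref{thm_limit}(2) with $n=1$ now shows that $I^N(\xi)$ is the $PSU(N)$
invariant of $M$. The same is true of $J^N_M(\xi)$ \cite[Section 1.3]{HL}.
An element of $\Hab$ is determined by its values at infinitely many roots of
unity of prime order \cite{Ha1}.
\end{proof}

\subsection{The skein invariant}

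Here $\xi=1$. We recall the description of $z(M)$ from \cite{Ts2}.
Write $\frac12(\log X)^2=\sum_{j\geq2}u_j(X-1)^j$, and put
\begin{equation}\label{eq_Lambda}
\Lambda_n=\frac{h}{\hbar^2}\sum_{j=2}^nu_j\sum_{k=1}^j(-1)^{j-k}\binom jk
\frac{\{k\}}{k}\bigl(P_k-\br{P_k}\bigr).
\end{equation}
By \eqref{eq_P}, the element called $l'(k)$ in \cite{Ts2} is $\{k\}P_k/(kh)$.
So \cite[Theorem 5.2 and Corollary 5.7]{Ts2} say that the element $\Lambda(c)$ in
the Dehn twist formula is the limit $\Lambda$ of the $\Lambda_n$, placed along
$c$, in the completed skein algebra.

The embedding $\zeta$ of \cite{Ts2} sends a separating twist $t_c$ to
$\Lambda(c)$, and sends products to Baker--Campbell--Hausdorff products.
Commutators in the skein algebra are $h$ times Lie brackets.
Thus, as in \cite[Proposition 9.3]{Ts2}, the evaluation of $\exp(\zeta(\psi)/h)$
that defines $z(M)$ is
\begin{equation}\label{eq_z}
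z(M)=\sum_{j_1,\dots,j_\ell\geq0}\ \prod_{i=1}^\ell
\frac{(-\epsilon_i)^{j_i}}{j_i!\,h^{j_i}}\cdot
\br{L;\Lambda^{j_1},\dots,\Lambda^{j_\ell}} .
\end{equation}
The series converges $h$-adically, and each of its terms is the limit of the
term with $\Lambda_n$ in place of $\Lambda$
\cite[Propositions 4.10 and 4.11, Corollary 7.3]{Ts2}.

\begin{thm}\label{thm_z}
For every integer $N\geq1$, the specialization of $z(M)$ at $N$ is the Taylor
expansion of $J^N_M$ at $q=1$. For $N\geq2$ this is the $sl_N$ Ohtsuki series.
\end{thm}

\begin{proof}
We have $\hbar^{-2}\{k\}(P_k-\br{P_k})=\hbar^{-2}\{k\}^2(q/a)^kY_k$, so
$\Lambda_n/h\in\YY$. Let $\lambda\in Q^+$, and put
$\varrho_i=\delta_i-(N-1)/2$ and $b_i=\lambda_i+\varrho_i$.
The value of $P_k-\br{P_k}$ at $\lambda$ is
$\sum_i(e^{k\hbar b_i}-e^{k\hbar\varrho_i})$. Moreover
\[
\frac{\{k\}}{k}\,e^{k\hbar b}=\int_{\hbar(b-1/2)}^{\hbar(b+1/2)}e^{kt}\,dt,
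\qquad
\sum_{j=2}^nu_j(e^t-1)^j=\frac{t^2}2+O(t^{n+1}).
\]
Substituting in \eqref{eq_Lambda}, we find that modulo $\hbar^n$
\[
\frac{\Lambda_n(\lambda)}{h}\equiv\frac1{\hbar^2}\sum_i
\Bigl(\int_{\hbar(b_i-1/2)}^{\hbar(b_i+1/2)}
-\int_{\hbar(\varrho_i-1/2)}^{\hbar(\varrho_i+1/2)}\Bigr)\frac{t^2}2\,dt
=\frac\hbar2\sum_i(b_i^2-\varrho_i^2)=\log\theta_\lambda .
\]
So for $n\geq p$ the colors $f_i=\sum_{j<p}(-\epsilon_i\Lambda_n/h)^j/j!$ satisfy
$f_i(\lambda)\equiv\theta_\lambda^{-\epsilon_i}\pmod{\hbar^p}$.
Theorems \ref{thm_limit}(2) and \ref{thm_HL} give
$\br{L;f_1,\dots,f_\ell}_N\equiv J^N_M\pmod{\hbar^p}$.
Let $n$ tend to infinity. Then the part of \eqref{eq_z} with all $j_i<p$ is
congruent to $J^N_M$ modulo $\hbar^p$. Now let $p$ tend to infinity.
The last sentence of the theorem is in \cite[Section 1.3]{HL}.
\end{proof}

\begin{lemm}\label{lemm_symmetry}
The series $z(M)$ is invariant under $(N,\hbar)\mapsto(-N,-\hbar)$, that is,
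under $(\rho,h)\mapsto(-\rho,-h)$.
\end{lemm}

\begin{proof}
The substitution fixes $a$. By \eqref{eq_homfly} it multiplies the evaluation of
a link by $-1$ for each component. By (P1), $\Lambda_n/h$ is the odd function
$h/\hbar^2$ times a rational combination of knots and of evaluations of knots.
So each term of \eqref{eq_z} is invariant.
\end{proof}

\begin{cor}\label{cor_kauffman}
The invariant $z_{\mathcal S}(M)$ is the $sl_2$ Ohtsuki series in $q=A^4$.
\end{cor}

\begin{proof}
By \cite[Theorem 9.10]{Ts2}, $z_{\mathcal S}(M)$ is obtained from $z(M)$ by
setting $\exp(\rho h)=A^4$ and $h=A^{-2}-A^2$. By Lemma \ref{lemm_symmetry} this
is the specialization at $N=2$ with $q=A^4$.
\end{proof}

\section{Dependence on the rank}

Theorem \ref{thm_limit}(1) is uniform in $N$. To use it, we need to know how the
evaluations of monomials in the $Y_k$ depend on $N$.

\subsection{Poles of cumulants}

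Let $K_1,\dots,K_p$ be the components of a framed oriented link, and let
$k_1,\dots,k_p\geq1$. For $T\subset\{1,\dots,p\}$, let $\mu_T$ be the evaluation
of the sublink indexed by $T$, with pattern $Y_{k_i}$ on $K_i$.
Take commuting variables $w_i$ with $w_i^2=0$, and put $w^T=\prod_{i\in T}w_i$.
The \emph{cumulants} $\kappa_T$ are defined by
\[
G=\sum_T\mu_Tw^T,\qquad\log G=\sum_{T\neq\emptyset}\kappa_Tw^T .
\]

\begin{lemm}\label{lemm_pole}
For every $i\in T$ we have $\{k_i\}^2\kappa_T\in\Z[a^{\pm1},v^{\pm1}]$.
\end{lemm}

\begin{proof}
Replace each $Y_k$ by $(a/q)^kP_k/\{k\}$. This changes only the cumulants with
$|T|=1$, and by (P1) the change satisfies the assertion.
Fix $i$, and let $G_0$ be the value of $G$ at $w_i=0$.
For a framed knot $K$ disjoint from all $K_j$ with $j\neq i$, let $G_0(K)$ be the
same generating function with $K$ added as an ordinary component.
We claim that the coefficients of $G_0(K)/G_0$ lie in
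$h^{-1}\Z[a^{\pm1},v^{\pm1}]$.

If $K$ is split from the $K_j$, the quotient is $\br K$, and \eqref{eq_homfly}
applies. In general $K$ can be split off by changing crossings between $K$ and
the $K_j$. By (P2) and $w_j^2=0$, one such change alters $G_0(K)$ by
$\pm(a/q)^{k_j}w_jG_0(K')$, where $K'$ is again a knot.
The claim follows by induction on the degree in the $w_j$.

By (P1), the coefficient of $w_i$ in $\log G$ is $(a/q)^{k_i}h\{k_i\}^{-2}$ times
a sum of $k_i$ quotients $G_0(K)/G_0$. This gives the lemma.
\end{proof}

\subsection{Proof of the main theorems}

\begin{thm}\label{thm_degree}
Let $\xi$ have order $r$. On each residue class of $N\geq0$ modulo $r$, the
coefficient of $\hbar^n$ in $J_M^N$ at $q=\xi e^\hbar$ is a polynomial in $N$ of
degree at most $3n$. The same holds for the coefficient of $(q-\xi)^n$.
\end{thm}

\begin{proof}
Take for the $K_i$ any collection of parallel copies of components of $L$.
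Then each $\mu_T$ is an evaluation of $L$ on monomials in the $Y_k$, and every
such evaluation arises in this way.
By Theorem \ref{thm_key}(1), the value of $\mu_T\in\Q(v)[a^{\pm1}]$ at $a=v^N$
lies in $\Q(q)$ for all $N\geq1$. Using even and odd $N$ separately, we see that
$\mu_T$ is invariant under $(a,v)\mapsto(\pm a,-v)$.
So $\mu_T$ and $\kappa_T$ lie in $\Q(q)[a^{\pm2}]$.

Fix a residue $N_0$. Expand these elements in $\C[N]((\hbar))$ by putting
$q=\xi e^\hbar$ and $a^2=\xi^{N_0}e^{N\hbar}$.
Let $\mathcal D\subset\C[N][[\hbar]]$ be the $\OO$-algebra of series whose
coefficient of $\hbar^n$ has degree at most $3n$ for every $n$.
We show that $\kappa_T\in\mathcal D$.

By Lemma \ref{lemm_pole}, $\hbar^2\kappa_T$ is a Laurent polynomial in $a^2$ over
$\OO$. So the coefficient of $\hbar^n$ in $\kappa_T$ has degree at most $n+2$,
which is at most $3n$ for $n\geq1$. For $n<0$ this coefficient vanishes at all
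positive $N\equiv N_0$ by Theorem \ref{thm_key}(2), so it is zero.
It remains to show that the coefficient of $\hbar^0$ is constant.
\begin{itemize}
\item Suppose $r\nmid k_i$ for some $i\in T$. By Lemma \ref{lemm_pole},
$\kappa_T$ itself is a Laurent polynomial in $a^2$ over $\OO$. So the coefficient
is constant.
\item Suppose $r\mid k_i$ for all $i\in T$. By \eqref{eq_y},
$Y_{k_i}(\lambda)\equiv y_\lambda(1)=0\pmod\hbar$ for all $\lambda\in Q^+$.
Theorem \ref{thm_key}(3) gives $\mu_{T'}\equiv0\pmod\hbar$ for every nonempty
$T'\subset T$ and all positive $N\equiv N_0$. So the coefficient is zero.
\end{itemize}

Each $\mu_T$ is a polynomial in the cumulants. Hence $\mu_T\in\mathcal D$, and so
$I_m\in\mathcal D$ for every $m$.
For $m\geq r^2n$, Theorems \ref{thm_limit}(1) and \ref{thm_HL} give
$J^N_M\equiv I^N_m\pmod{\hbar^n}$ for all $N\geq1$.
This congruence also holds for $N=0$. Indeed, by \eqref{eq_homfly} and (P1) every
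$\mu_T$ with $T\neq\emptyset$ vanishes at $a=1$, so $I^0_m=1$.
This proves the first assertion. The second follows because
$\hbar=\log(q/\xi)$ is a power series in $q-\xi$ without constant term.
\end{proof}

\begin{thm}\label{thm_main}
There are unique elements $z_k(M)\in(q;q)_{\lceil k/3\rceil}\Hab$ such that
$z(M)=\sum_kz_k(M)\qb Nk$ in $\Q[N][[\hbar]]$.
They satisfy $J^N_M=\sum_kz_k(M)\qb Nk$ for all integers $N\geq0$.
\end{thm}

\begin{proof}
Let $E$ be the shift $N\mapsto N+1$, acting on functions of $N$.
Define $z_k(M)\in\Hab$ as the value at $N=0$ of
\[
(E-1)(E-q)\cdots(E-q^{k-1})\,J^N_M .
\]
The $q$-binomial theorem $E^N=\sum_k\qb Nk(E-1)\cdots(E-q^{k-1})$ gives the
formula for $J^N_M$.

Fix $\xi$ of order $r$. Let $\mathcal D_j$ be the $\OO$-module of functions of
$N\geq0$ whose coefficient of $\hbar^n$ is, on each residue class modulo $r$, a
polynomial of degree at most $3n-j$. (A polynomial of negative degree is zero.)
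Theorem \ref{thm_degree} says that $N\mapsto J^N_M$ lies in $\mathcal D_0$.
The operator $E$ preserves $\mathcal D_j$, while $E^r-1$ and $\hbar$ map
$\mathcal D_j$ into $\mathcal D_{j+1}$.
A product of $r$ consecutive factors $E-q^i$ is congruent to $E^r-1$ modulo
$\hbar$. So $z_k(M)$ is a value of a function in
$\mathcal D_{\lfloor k/r\rfloor}$, and $3\ord z_k(M)\geq\lfloor k/r\rfloor$.

Let $n=\lfloor\lceil k/3\rceil/r\rfloor$ be the order of
$(q;q)_{\lceil k/3\rceil}$ at $\xi$. Then $k\geq3nr-2\geq(3n-2)r$, and therefore
$\ord z_k(M)\geq n$. This holds for every $\xi$. So an integer polynomial that
represents $z_k(M)$ modulo $(q;q)_{\lceil k/3\rceil}$ is divisible by
$(q;q)_{\lceil k/3\rceil}$, and hence so is $z_k(M)$.

In particular $\sum_kz_k(M)\qb Nk$ converges in $\Q[N][[\hbar]]$.
By Theorem \ref{thm_z} it agrees with $z(M)$ at every positive integer $N$, so
the two series are equal. For uniqueness, specialize at $N=0,1,2,\dots$ in turn,
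and use the injectivity of the Taylor expansion on $\Hab$ \cite{Ha1}.
\end{proof}

\subsection{Corollaries}

\begin{cor}\label{cor_period}
Let $\xi$ have order $r$, and let $N,N'\geq0$.
If $N\equiv N'\pmod r$, then $J^N_M(\xi)=J^{N'}_M(\xi)$.
If $N\equiv-N'\pmod r$, then $J^N_M(\xi)=J^{N'}_M(\xi^{-1})$.
In particular $J^N_M(\xi)=1$ whenever $N\equiv0,\pm1\pmod r$.
\end{cor}

\begin{proof}
The first statement is the case $n=0$ of Theorem \ref{thm_degree}.
For a negative integer $N$ we still have $\qb Nk\in\Zq$, so the series in
Theorem \ref{thm_main} defines an element $J^N_M\in\Hab$.
At $q=\xi$ this series is a finite sum, and each $\qb Nk$ is polynomial in
$N\in\Z$ on each residue class modulo $r$.
So $J^N_M(\xi)$ is periodic on all of $\Z$.
Lemma \ref{lemm_symmetry} and the injectivity of the Taylor expansion give
$J^{-N}_M(q)=J^N_M(q^{-1})$. The remaining statements follow.
\end{proof}

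Let $\lambda_C(M)$ be the Casson invariant, normalized to be $1$ for
$(+1)$-surgery on a trefoil. The $sl_2$ Ohtsuki series begins with
$1+6\lambda_C(M)(q-1)$ \cite{Mu,Oh1}.

\begin{cor}\label{cor_sharp}
We have $z(M)=1+\lambda_C(M)N(N^2-1)\hbar+O(\hbar^2)$.
If $\lambda_C(M)\neq0$, the following hold.
\begin{enumerate}
\item For every $n$ there is a connected sum $M'$ of copies of $M$ such that the
coefficient of $\hbar^n$ in $z(M')$ has degree exactly $3n$. The element
$z_{3n}(M')$ is not divisible by $(q-1)^{n+1}$.
\item There are no $b_k\in\Hab$ with
$J^N_M=\sum_{k\geq0}b_k(q^N-q)(q^N-q^2)\cdots(q^N-q^k)$ for all $N\geq1$.
\end{enumerate}
\end{cor}

\begin{proof}
The constant term of $z(M)$ is $1$ by Corollary \ref{cor_period}.
The coefficient of $\hbar$ has degree at most $3$. It vanishes at $N=0$ and
$N=1$, and at $N=-1$ by Lemma \ref{lemm_symmetry}. It equals $6\lambda_C(M)$ at
$N=2$. This gives the formula.

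(1) Applying \eqref{eq_z} to split unions shows that $z$ is multiplicative under
connected sum. The coefficient of $\hbar^n$ in $(z(M)-1)^n$ has degree $3n$.
So the same is true of $z(M)^j$ for some $j\leq n$. Let $M'$ be the connected sum
of $j$ copies of $M$. The coefficient of $\hbar^i$ in $\qb Nk$ has degree at most
$k+i$, and $z_k(M')$ has order at least $k/3$ at $q=1$.
Hence only the coefficient of $\hbar^n$ in $z_{3n}(M')$ can contribute to the
term $N^{3n}\hbar^n$. That coefficient is therefore nonzero.

(2) Such an expansion would make the coefficient of $\hbar$ in $J^N_M$ an affine
function of $N$.
\end{proof}

\end{document}
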